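\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\title[The Br\'ezis--Peletier conjecture in three dimensions]{A short proof of the Br\'ezis--Peletier conjecture\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank, K\"onig and Kova\v{r}\'{\i}k determined the blow-up rate and the concentration point of positive Dirichlet solutions of $-\Delta u+au=3u^{5-\eps}$ in $\Omega\subset\R^3$ that asymptotically optimize the Sobolev inequality. This settled a conjecture of Br\'ezis and Peletier under a nondegeneracy assumption. We give a short, self-contained proof of their theorems, including those for $-\Delta u+(a+\eps V)u=3u^5$. We write Pohozaev's identity as a double integral of the regular part of the Green's function. In this form it gives the rate from the leading order profile alone, even when the Robin function vanishes at the concentration point.
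\end{abstract}

\maketitle

\section{Introduction and main results}

The model for the blow-up studied in this paper is the family of bubbles
\[
U_{x,\lambda}(y):=\frac{\lambda^{1/2}}{(1+\lambda^2|y-x|^2)^{1/2}},\qquad x\in\R^3,\ \lambda>0,
\]
which solve $-\Delta U=3U^5$ in $\R^3$ and satisfy $\|\nabla U\|_2^2=3\|U\|_6^6=3\pi^2/4$. By \cite{Au,Ta}, their multiples are the only cases of equality in the Sobolev inequality
\[
\|\nabla \varphi\|_2^2\geq S\,\|\varphi\|_6^2,\qquad \varphi\in\dot H^1(\R^3),\qquad S=3(\pi/2)^{4/3}.
\]

Given a bounded open set $\Omega\subset\R^3$, we look at positive solutions $u=u_\eps\in H^1_0(\Omega)$ of the subcritical problem
\begin{equation}\label{sub}
-\Delta u+au=3u^{5-\eps}\quad\text{in }\Omega
\end{equation}
and of the additive problem
\begin{equation}\label{add}
-\Delta u+(a+\eps V)u=3u^{5}\quad\text{in }\Omega .
\end{equation}
With $p=5-\eps$ in the first case and $p=5$ in the second, we suppose that
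\begin{equation}\label{opt}
\lim_{\eps\to0}\frac{\|\nabla u_\eps\|_2^2}{\|u_\eps\|_{p+1}^2}=S .
\end{equation}

Br\'ezis and Peletier \cite{BP} found the blow-up rate of such solutions in a ball and made three conjectures about general domains. Han \cite{Ha} and Rey \cite{Re1,Re2} proved the two that concern $a\equiv0$. The third concerns \eqref{sub} with $a\not\equiv0$, where the coefficient of the expected leading term can vanish. It was proved by Frank, K\"onig and Kova\v{r}\'{\i}k \cite{FKK}, and our purpose is to give a much simpler proof of their results.

Let $G_a$ be the Dirichlet Green's function of $-\Delta+a$, normalized by $(-\Delta+a)G_a(\cdot,z)=4\pi\delta_z$. Its regular part and the Robin function are
\[
H_a(y,z):=\frac1{|y-z|}-G_a(y,z),\qquad \phi_a(y):=H_a(y,y).
\]

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(a)] The boundary of $\Omega$ is of class $C^2$.
\item[(b)] $a\in C^{0,1}(\overline\Omega)\cap C^{2,\sigma}_{\rm loc}(\Omega)$ for some $\sigma\in(0,1)$.
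\item[(c)] $-\Delta+a$ is coercive on $H^1_0(\Omega)$.
\item[(d)] $D^2\phi_a$ is invertible at each point where $\phi_a$ and $\nabla\phi_a$ vanish.
\end{enumerate}
\end{assumption}

This is in force throughout. The function $\phi_a$ is $C^2$ by Lemma \ref{lem:H}. The hypotheses of \cite{FKK} imply ours. There $a$ is also required to be critical in the sense of Hebey and Vaugon \cite{HV}, which we shall not need.

Let $P$ be the orthogonal projection of $\dot H^1(\R^3)$ onto $H^1_0(\Omega)$, so that $\Delta P\varphi=\Delta\varphi$ in $\Omega$. Orthogonality always refers to $\int\nabla\varphi\cdot\nabla\tilde\varphi$. Let $T_{x,\lambda}\subset H^1_0(\Omega)$ be spanned by $PU_{x,\lambda}$ and its four derivatives with respect to $\lambda$ and $x$. The projections onto $T_{x,\lambda}$ and onto its complement $T_{x,\lambda}^\perp$ are written $\Pi_{x,\lambda}$ and $\Pi^\perp_{x,\lambda}$.

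The next two statements are \cite[Theorems 1.2 and 1.3]{FKK}.

\begin{theorem}[Asymptotic expansion of $u_\eps$]\label{thm:subexp}
Let $(u_\eps)$ satisfy \eqref{sub} and \eqref{opt}. Along a subsequence,
\begin{equation}\label{dec}
u_\eps=\alpha_\eps\Big(PU_{x_\eps,\lambda_\eps}-\lambda_\eps^{-1/2}\,\Pi^\perp_{x_\eps,\lambda_\eps}\big(H_a(x_\eps,\cdot)-H_0(x_\eps,\cdot)\big)+r_\eps\Big),
\qquad r_\eps\in T^\perp_{x_\eps,\lambda_\eps},
\end{equation}
where $x_\eps\to x_0\in\Omega$, $\nabla\phi_a(x_0)=0$, $\lambda_\eps\to\infty$ and
\[
\eps\lambda_\eps\to\tfrac{32}\pi\,\phi_a(x_0),\qquad
\alpha_\eps^{4-\eps}=1+\tfrac\eps2\log\lambda_\eps+\cO(\lambda_\eps^{-1}),\qquad
\|\nabla r_\eps\|_2=\cO(\lambda_\eps^{-1}).
\]
If $\phi_a(x_0)=0$, then in addition
\[
\eps\lambda_\eps^2\to-32\,a(x_0),\quad
\alpha_\eps^{4-\eps}=1+\tfrac\eps2\log\lambda_\eps+\tfrac{64}{3\pi}\phi_0(x_0)\lambda_\eps^{-1}+o(\lambda_\eps^{-1}),\quad
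\|\nabla r_\eps\|_2=\cO(\lambda_\eps^{-3/2}).
\]
\end{theorem}

\begin{theorem}[Br\'ezis--Peletier conjecture]\label{thm:BP}
In the situation of Theorem \ref{thm:subexp} the following holds.
\begin{enumerate}
\item[(a)] Both $\eps\|u_\eps\|_\infty^2$ and $\eps u_\eps(x_\eps)^2$ tend to $\frac{32}{\pi}\phi_a(x_0)$. If $\phi_a(x_0)=0$, then both $\eps\|u_\eps\|_\infty^4$ and $\eps u_\eps(x_\eps)^4$ tend to $-32\,a(x_0)$.
\item[(b)] $\lambda_\eps^{1/2}u_\eps\to G_a(\cdot,x_0)$, uniformly outside every neighborhood of $x_0$.
\end{enumerate}
\end{theorem}

For \eqref{add} we make two more assumptions, as does \cite{FKK}.

\begin{assumption}
\begin{enumerate}
\item[(e)] $a<0$ at each point where $\phi_a$ and $\nabla\phi_a$ vanish.
\item[(f)] $V\in C^{0,1}(\overline\Omega)$.
\end{enumerate}
\end{assumption}

Put $Q_V(x):=\int_\Omega V\,G_a(x,\cdot)^2$. The following statement contains \cite[Theorems 1.5 and 1.6]{FKK}, with sharper bounds on $x_\eps-x_0$ and $\phi_a(x_\eps)$.

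\begin{theorem}\label{thm:add}
Let $(u_\eps)$ satisfy \eqref{add} and \eqref{opt}. Along a subsequence, \eqref{dec} holds, and there is $x_0\in\Omega$ with $\phi_a(x_0)=0$ and $Q_V(x_0)\le0$ such that
\begin{gather*}
|x_\eps-x_0|=\cO(\eps),\qquad \phi_a(x_\eps)=\cO(\eps^2),\qquad \|\nabla r_\eps\|_2=\cO(\eps^{3/2}),\\
\alpha_\eps=1+\frac4{3\pi^3}\frac{\phi_0(x_0)|Q_V(x_0)|}{|a(x_0)|}\,\eps+o(\eps).
\end{gather*}
Each of $\eps\lambda_\eps$, $\eps\|u_\eps\|_\infty^2$ and $\eps u_\eps(x_\eps)^2$ tends to $4\pi^2|a(x_0)|/|Q_V(x_0)|\in(0,\infty]$, and part (b) of Theorem \ref{thm:BP} holds.
\end{theorem}

In \cite{FKK} the solution is first expanded in $H^1_0$ by two rounds of linearization. The result is inserted into several Pohozaev identities, where a cancellation between the coefficients of the zero modes has to be verified, and a Moser iteration then gives the pointwise statements. The recent work \cite{WY} on a Hartree equation follows the same scheme. K\"onig and Laurain \cite{KL} treat \eqref{add}, with any number of bubbles, by another method. It also takes two rounds of linearization, this time in weighted sup-norms.

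Our derivation of the rate involves no linearization. Let $\xi$ be a maximum point of a solution $u$ of \eqref{sub} and let $\rho=\frac3{4\pi}\|u\|_\infty u^{5-\eps}$. Pohozaev's identity can be written as
\begin{equation}\label{idea}
\frac{3\|u\|_\infty^2}{4\pi}\,\frac{\eps}{6-\eps}\int_\Omega u^{6-\eps}
=\iint_{\Omega\times\Omega}\rho(y)\rho(z)\,\big(1+(y-\xi)\cdot\nabla_y+(z-\xi)\cdot\nabla_z\big)H_a(y,z).
\end{equation}
The singular part of $G_a$ has dropped out, and $\rho$ is an approximate delta function of width $\|u\|_\infty^{-2}$. Near $(\xi,\xi)$ the kernel is $\phi_a(\xi)-a(\xi)|y-z|$, up to negligible terms. These two summands give the two rates in Theorem \ref{thm:BP}. The second summand is already small, so its contribution can be computed from the limit profile of $\rho$. Corrections to the mass of $\rho$ merely multiply $\phi_a(\xi)$. Thus all we need to know about $u$ is that it converges to a bubble after rescaling and is dominated by a multiple of that bubble. The expansion \eqref{dec} plays no role in finding the rate. We obtain it afterwards from a single linear estimate.

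Several ingredients have predecessors. Pohozaev identities for integral equations are a known tool in blow-up analysis; see \cite{JLX}. Symmetrizing a double integral of the Green's function is the method of Ohtsuka and Suzuki for Liouville equations; see \cite{Oh}. Domination by a bubble goes back to \cite{Ha}; see also \cite{Dr,DL}. Our proof of it combines Hardy's inequality with the ``3G'' argument of potential theory \cite{CFZ}. The boundary identity \eqref{bdry} is also the starting point for excluding boundary concentration in \cite{Re2,FKK}. In Section \ref{sec:refine} we use the parametrization of Bahri and Coron \cite{BC}, a coercivity lemma of Esposito \cite{Es} and the splitting $\psi+s+r$ of \cite{FKK1,FKK}, and we prove what we need about each. No lemma of \cite{FKK} is assumed. Apart from standard elliptic theory and Sobolev space facts, we quote only the Sobolev optimizers, Widman's gradient bound for $G_0$ and, for \eqref{dec} alone, the classical inequality \eqref{gap}.

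Section \ref{sec:first} gives the leading order of $u_\eps$, and Section \ref{sec:poho} exploits \eqref{idea}. Section \ref{sec:refine} is needed only for the assertions about \eqref{dec}. The theorems are deduced in Section \ref{sec:proofs}, and an appendix contains two lemmas on the Green's function.

\section{A first expansion}\label{sec:first}

We treat both problems at once by writing
\[
-\Delta u+bu=3u^p,\qquad b=a+\tau V,\qquad p=5-\delta,
\]
where $(\delta,\tau)=(\eps,0)$ and $V=0$ for \eqref{sub}, and $(\delta,\tau)=(0,\eps)$ for \eqref{add}. We omit the index $\eps$, take $\eps$ small and pass to subsequences freely. Constants in $\lesssim$ and $\cO$ do not depend on $\eps$, and functions in $H^1_0(\Omega)$ are extended by zero. By \cite{BK} and $L^q$ theory, $u\in W^{2,q}(\Omega)$ for all $q<\infty$; in particular $u\in C^1(\overline\Omega)$. Set
\[
M:=\max u=u(\xi),\qquad \mu:=M^{(p-1)/2}=M^{2-\delta/2},\qquad v(\zeta):=M^{-1}u(\xi+\zeta/\mu).
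\]

\begin{proposition}\label{prop:first}
We have $M\to\infty$, $\mu/M^2\to1$, $\int_\Omega u^{p+1}\to\pi^2/4$ and $\xi\to x_0\in\Omega$. Moreover, $v\to U_{0,1}$ in $\dot H^1(\R^3)$ and locally uniformly, and $u\lesssim U_{\xi,\mu}$ in $\Omega$.
\end{proposition}

The proof occupies the next three subsections. For now, $x_0\in\overline\Omega$ denotes the limit of $\xi$.

\subsection{A qualitative initial expansion}

Testing the equation with $u$ gives
\begin{equation}\label{energy}
\|\nabla u\|_2^2+\int_\Omega bu^2=3\|u\|_{p+1}^{p+1}.
\end{equation}
By coercivity and \eqref{opt}, the left side is comparable to $\|\nabla u\|_2^2$ and to $\|u\|_{p+1}^2$. Hence both norms stay away from $0$ and $\infty$. By \eqref{opt} and H\"older's inequality, $\|\nabla u\|_2^2\le S\|u\|_6^2+o(1)$. Let $u\to u_0$ weakly in $H^1_0(\Omega)$ and a.e. As in \cite{FKK}, we apply the Br\'ezis--Lieb lemma \cite{BL}, which says that $\|u\|_6^6=\|u_0\|_6^6+\|u-u_0\|_6^6+o(1)$, and get
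\[
\|\nabla u_0\|_2^2+\|\nabla(u-u_0)\|_2^2\le S\|u_0\|_6^2+S\|u-u_0\|_6^2+o(1).
\]
So $u_0$ gives equality in Sobolev's inequality. It vanishes outside $\Omega$, hence $u_0=0$ and $\|u\|_2\to0$. Now \eqref{energy} and \eqref{opt} yield
\[
\int_\Omega u^{p+1}\to(S/3)^{3/2}=\pi^2/4,\qquad \|\nabla u\|_2^2\to3\pi^2/4 .
\]
Since $\int u^{p+1}\le M^{p-1}\|u\|_2^2$, it follows that $M\to\infty$.

The rescaled function satisfies $0\le v\le1=v(0)$ and
\begin{equation}\label{scal}
\|\nabla v\|_2^2=M^{-\delta/2}\|\nabla u\|_2^2\le3\pi^2/4+o(1).
\end{equation}
Let $v\to v_0$ weakly in $\dot H^1(\R^3)$ and a.e. Since the outer normal derivative of $u$ is nonpositive, $-\Delta v\le3v^p+C\mu^{-2}$ holds in all of $\R^3$ in the sense of distributions. This has two consequences. First, $v+|\zeta|^2$ is subharmonic. So the mean of $v$ over $B_t(0)$ is at least $1-t^2$, the same is true of $v_0$, and in particular $v_0\neq0$. Second, $-\Delta v_0\le3v_0^5$, and therefore
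\[
\|\nabla v_0\|_2^2\le3\|v_0\|_6^6\le3S^{-3}\|\nabla v_0\|_2^6 .
\]
Thus $\|\nabla v_0\|_2^2\ge(S^3/3)^{1/2}=3\pi^2/4$. By \eqref{scal} all these inequalities are equalities. Hence $v_0$ is a bubble, $v\to v_0$ strongly in $\dot H^1(\R^3)$, and $M^\delta\to1$, which gives $\mu/M^2\to1$. Since $v_0\le1\le v_0(0)$, the bubble is $U_{0,1}$.

\subsection{The pointwise bound}

Let $N:=\sup_{y\in\Omega}|y-\xi|\,u(y)<\infty$. For $R>0$ put $B=B_{R/\mu}(\xi)$ and $W=u^{p-1}\mathbf 1_{\Omega\setminus B}+\tau$. Green's formula for $-\Delta+a$ and Lemma \ref{lem:G} give
\[
u(y)\lesssim M^p\int_B\frac{dz}{|y-z|}+N\int_\Omega\frac{W(z)\,dz}{|y-z|\,|z-\xi|},
\]
with a constant independent of $R$. The first integral is at most $|B|/|y-\xi|$ by Newton's theorem, and $M^p\mu^{-3}=M^{-1+\delta/2}\lesssim M^{-1}$. In the second we use
\[
\frac{|y-\xi|}{|y-z|\,|z-\xi|}\le\frac1{|y-z|}+\frac1{|z-\xi|}.
\]
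This yields
\begin{equation}\label{absorb}
N\lesssim R^3M^{-1}+N\sup_{y\in\Omega}\int_\Omega\frac{W(z)}{|y-z|}\,dz .
\end{equation}
By the inequalities of Schwarz, Hardy and H\"older, the supremum is at most
\[
2\|\nabla u\|_2\,\|u^{p-2}\|_{L^2(\Omega\setminus B)}+C\tau\lesssim\|u\|_{L^6(\Omega\setminus B)}^{p-2}+\tau
=\|U_{0,1}\|_{L^6(|\zeta|>R)}^3+o(1).
\]
For a large fixed $R$ we can therefore absorb the last term of \eqref{absorb}, and $N\lesssim M^{-1}$. Together with $u\le M$ this proves $u\lesssim U_{\xi,\mu}$.

From now on we work with
\[
w:=Mu,\qquad\rho:=\frac3{4\pi}Mu^p,\qquad\text{so that}\qquad-\Delta w+bw=4\pi\rho .
\]
Since $U_{\xi,\mu}\gtrsim\mu^{-1/2}$ in $\Omega$ and $\mu^\delta\to1$, we have $u^p\lesssim U_{\xi,\mu}^5$. Hence
\begin{equation}\label{rho}
w\lesssim|y-\xi|^{-1},\qquad\rho\lesssim\mu^3(1+\mu|y-\xi|)^{-5},\qquad
\mu^{-3}\rho(\xi+\cdot/\mu)\to\tfrac3{4\pi}U_{0,1}^5\ \text{ a.e.}
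\end{equation}
As $\int U_{0,1}^5=4\pi/3$, dominated convergence gives $m:=\int_\Omega\rho\to1$, and $\rho$ tends to the Dirac mass at $x_0$.

\subsection{Excluding boundary concentration}

Suppose that $x_0\in\partial\Omega$. Let $n$ be the outer unit normal and $e=n(x_0)$. Multiply the equation for $w$ by $\partial_ew$ and integrate. Since $\int\rho\,\partial_ew=0$ and $w$ is bounded in $L^2$, we get
\begin{equation}\label{bdry}
\int_{\partial\Omega}(e\cdot n)(\partial_nw)^2=-\int_\Omega w^2\,\partial_eb=\cO(1).
\end{equation}
Near $x_0$ we have $e\cdot n\ge1/2$. Away from $x_0$, both $w$ and $\Delta w$ are bounded by \eqref{rho}, and then so is $\nabla w$ by the boundary estimate \cite[Theorem 9.13]{GT}. Therefore $\|\partial_nw\|_{L^2(\partial\Omega)}\lesssim1$.

If $h$ is harmonic near $\overline\Omega$, then $4\pi\int_\Omega\rho h=\int_\Omega bwh-\int_{\partial\Omega}h\,\partial_nw$. In the limit $\eps\to0$ this gives
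\[
|h(x_0)|\le C\big(\|h\|_{L^2(\Omega)}+\|h\|_{L^2(\partial\Omega)}\big)
\]
with $C$ independent of $h$. Take $h(y)=t/|y-x_0-te|$ with small $t>0$. Then $h(x_0)=1$, and $0<h\le1$ on $\overline\Omega$ by the exterior ball condition. As $t\to0$, $h$ tends to zero pointwise off $x_0$, so the right side tends to zero. This contradiction shows that $x_0\in\Omega$.

Consequently $\Delta v$ is bounded on every fixed ball, and $v\to U_{0,1}$ locally uniformly by interior estimates. Proposition \ref{prop:first} is proved. \qed

\section{The Robin function at the maximum point}\label{sec:poho}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:main}
As $\eps\to0$, we have $w\to G_a(\cdot,x_0)$ uniformly away from $x_0$, and
\begin{align}
\nabla\phi_a(\xi)&=\cO(\mu^{-1}+\tau),\label{grad}\\
\phi_a(\xi)&=\frac\pi{32}\,\delta\mu+\pi a(x_0)\,\mu^{-1}-\frac{\tau}{4\pi}\,Q_V(x_0)+o(\delta\mu+\mu^{-1}+\tau).\label{value}
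\end{align}
\end{proposition}

Write $\cG g(y):=\int_\Omega G_a(y,z)g(z)\,dz$. Then $w=\cG f$ with $f:=\rho-\frac\tau{4\pi}Vw$. By \eqref{rho}, for every fixed ball $B$ centered at $x_0$,
\begin{equation}\label{f}
\int_\Omega f\to1,\quad\int_\Omega|f|\lesssim1,\quad\int_\Omega|y-\xi|\,|f|\lesssim\mu^{-1}+\tau,\quad
\|f\|_{L^\infty(\Omega\setminus B)}\lesssim\mu^{-2}+\tau .
\end{equation}
Take $\overline B\subset\Omega$. If $z\in B$ and $y$ lies outside the concentric ball of twice the radius, then $|G_a(y,z)-G_a(y,x_0)|\lesssim|z-x_0|$ by Lemma \ref{lem:G}. Since $B$ can be arbitrarily small, \eqref{f} gives the first assertion of the proposition. From here on we keep one such ball $B$ fixed.

\subsection{A Pohozaev identity in integral form}

Let $D:=(y-\xi)\cdot\nabla+\frac12$. A subscript on an operator indicates the variable in which it acts.

\begin{lemma}\label{lem:poho}
Let $L$ be $D$ or one of $\partial_1,\partial_2,\partial_3$. For every $g\in L^\infty(\Omega)$,
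\[
-2\int_\Omega g\,L\cG g=\iint_{\Omega\times\Omega}g(y)g(z)\,(L_y+L_z)H_a(y,z)\,dy\,dz .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G} we may differentiate under the integral sign, and $\int g\,L\cG g$ equals the absolutely convergent integral $\iint g(y)g(z)L_yG_a(y,z)$. Since $G_a$ is symmetric, we may replace $L_y$ by $\frac12(L_y+L_z)$. Finally, $(L_y+L_z)|y-z|^{-1}=0$ for $y\ne z$.
\end{proof}

Put $\ell=|y-\xi|+|z-\xi|$. The operator $D_y+D_z$ multiplies a function that is homogeneous of degree $j$ in $(y-\xi,z-\xi)$ by $j+1$. Hence Lemma \ref{lem:H} gives, on $B\times B$,
\begin{align}
(\nabla_y+\nabla_z)H_a&=\nabla\phi_a(\xi)+\cO(\ell),\label{K1}\\
(D_y+D_z)H_a&=\phi_a(\xi)+\nabla\phi_a(\xi)\cdot(y+z-2\xi)-a(\xi)|y-z|+\cO(\ell^2).\label{K2}
\end{align}
On the rest of $\Omega\times\Omega$ both formulas hold with an error $\cO(|y-z|^{-2})$, by Lemma \ref{lem:G}. The contribution of this error to the double integral in Lemma \ref{lem:poho} is
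\begin{equation}\label{tail}
\cO\big(\|g\|_1\|g\|_{L^\infty(\Omega\setminus B)}\big).
\end{equation}

\subsection{Bounding $\nabla\phi_a(\xi)$}

Apply Lemma \ref{lem:poho} with $g=f$ and $L=\partial_j$. Since $\int\rho\,\nabla w=0$, the left side is
\[
-2\int_\Omega f\,\nabla w=-\frac\tau{4\pi}\int_\Omega w^2\,\nabla V=\cO(\tau).
\]
By \eqref{K1}, \eqref{tail} and \eqref{f}, the right side is $(\int f)^2\,\nabla\phi_a(\xi)+\cO(\mu^{-1}+\tau)$. This proves \eqref{grad}.

\subsection{Expanding $\phi_a(\xi)$}

Now apply Lemma \ref{lem:poho} with $g=\rho$ and $L=D$. We have $\cG\rho=w+\frac\tau{4\pi}h$ with $h:=\cG(Vw)$. An integration by parts gives
\[
-2\int_\Omega\rho\,Dw=\frac{3M^2}{4\pi}\Big(\frac6{p+1}-1\Big)\int_\Omega u^{p+1}=\frac\pi{32}\,\delta\mu\,(1+o(1)).
\]
By Lemma \ref{lem:G} and H\"older's inequality, $\|\nabla h\|_\infty\lesssim\|w\|_6\lesssim\mu^{1/2}$. Hence $Dh=\frac12h(\xi)+\cO(\mu^{1/2}|y-\xi|)$. Both $w$ and $G_a(\xi,\cdot)$ are bounded in $L^{5/2}$ and converge a.e.\ to $G_a(x_0,\cdot)$, so they converge in $L^2$, and $h(\xi)\to Q_V(x_0)$. With \eqref{rho} we find $\int\rho\,Dh=\frac12Q_V(x_0)+o(1)$. Thus the left side in Lemma \ref{lem:poho} is
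\begin{equation}\label{left}
\frac\pi{32}\,\delta\mu-\frac\tau{4\pi}\,Q_V(x_0)+o(\delta\mu+\tau).
\end{equation}

On the right side we insert \eqref{K2}. By \eqref{rho}, the error $\cO(\ell^2)$ and the tail \eqref{tail} contribute $\cO(\mu^{-2}\log\mu)$. The gradient term contributes $\cO(|\nabla\phi_a(\xi)|\mu^{-1})$, which is $o(\mu^{-1})$ by \eqref{grad}. By \eqref{rho} and dominated convergence,
\[
\mu\iint\rho(y)\rho(z)|y-z|\to J:=\Big(\frac3{4\pi}\Big)^2\iint_{\R^3\times\R^3}U_{0,1}^5(\zeta)\,U_{0,1}^5(\zeta')\,|\zeta-\zeta'| .
\]
Thus the right side is
\begin{equation}\label{right}
m^2\phi_a(\xi)-J\,a(x_0)\,\mu^{-1}+o(\mu^{-1}).
\end{equation}
To compute $J$, let $\Phi=\frac3{4\pi}|\cdot|*U_{0,1}^5$, regarded as a function of $t=|\zeta|$. Then $\Delta\Phi=2U_{0,1}$, that is, $(t\Phi)''=2t(1+t^2)^{-1/2}$. Also $\Phi(0)=3\int_0^\infty t^3(1+t^2)^{-5/2}dt=2$. Hence $(t\Phi)'=2(1+t^2)^{1/2}$ and
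\[
J=\int_0^\infty\frac{3t}{(1+t^2)^{5/2}}\,t\Phi\,dt=\int_0^\infty\frac{(t\Phi)'}{(1+t^2)^{3/2}}\,dt=\pi .
\]
Equating \eqref{left} and \eqref{right} and dividing by $m^2=1+o(1)$, we obtain \eqref{value}. Proposition \ref{prop:main} is proved. \qed

\section{Refining the expansion}\label{sec:refine}

This section supplies the decomposition \eqref{dec}. It does not use Section \ref{sec:poho}.

\begin{proposition}\label{prop:refine}
There are $x,\lambda,\alpha,r$ as in \eqref{dec} with $\alpha\to1$, $\lambda/\mu\to1$, $\mu|x-\xi|\to0$ and
\[
\|\nabla r\|_2\lesssim\kappa,\qquad
A:=\alpha^{4-\delta}\lambda^{-\delta/2}=1+\frac{64}{3\pi}\phi_0(x_0)\lambda^{-1}+\cO(\kappa)+o(\lambda^{-1}),
\]
where $\kappa:=\delta+|\phi_a(x)|\lambda^{-1}+\tau\lambda^{-1/2}+\lambda^{-3/2}$.
\end{proposition}

For $x$ near $x_0$ and $\lambda$ large we abbreviate $U=U_{x,\lambda}$, and similarly $T$ and $\Pi$. In $\Omega$ we have $\lambda^{-1/2}\lesssim U\le\lambda^{-1/2}|y-x|^{-1}$. This and scaling give
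\begin{equation}\label{norms}
\|U\|_2+\|U\|_{6/5}+\|U^4\|_{6/5}+\|U^5\|_1\lesssim\lambda^{-1/2},\qquad
\big\||y-x|\,U^4\big\|_{6/5}\lesssim\lambda^{-3/2}.
\end{equation}
Let $Z_0=U$, and let $Z_1,\dots,Z_4$ be the functions $\lambda\partial_\lambda U$ and $\lambda^{-1}\partial_{x_i}U$. They satisfy $|Z_j|\le U$ and $-\Delta Z_j=c_jU^4Z_j$ with $c_j\in\{3,15\}$, and the $PZ_j$ span $T$. By the maximum principle,
\begin{equation}\label{PZ}
|PZ_j-Z_j|\lesssim\lambda^{-1/2},\qquad\text{hence}\qquad
\int_{\R^3}|\nabla(Z_j-PZ_j)|^2=c_j\int_{\R^3}U^4Z_j(Z_j-PZ_j)\lesssim\lambda^{-1}.
\end{equation}
So the Gram matrix of the $PZ_j$ tends to that of the $Z_j$, which is invertible and independent of $x$ and $\lambda$.

\subsection{Coercivity}

We recall from \cite[(D.1)]{Re2}, see also \cite{BE}, that
\begin{equation}\label{gap}
\int_\Omega\big(|\nabla\varphi|^2-15U^4\varphi^2\big)\ge\frac47\int_\Omega|\nabla\varphi|^2\qquad\text{for }\varphi\in T^\perp .
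\end{equation}

\begin{lemma}[\cite{Es}]\label{lem:coer}
For $\lambda$ large and $\varphi\in T^\perp$, we have $\int_\Omega(|\nabla\varphi|^2+a\varphi^2-15U^4\varphi^2)\gtrsim\|\nabla\varphi\|_2^2$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence with $\lambda\to\infty$, $\|\nabla\varphi\|_2=1$ and $\varphi\rightharpoonup\varphi_0$. Since $PZ_j\rightharpoonup0$ in $H^1_0$, we have $\Pi\varphi_0\to0$. Therefore $\varphi=\varphi_0+\varphi_1+o(1)$ in $H^1_0$, where $\varphi_1:=\varphi-\Pi^\perp\varphi_0\in T^\perp$ and $\varphi_1\rightharpoonup0$. Since $U^4\rightharpoonup0$ in $L^{3/2}$, we have $\int U^4\varphi_0^2\to0$. So the quadratic form equals
\[
\int_\Omega\big(|\nabla\varphi_0|^2+a\varphi_0^2\big)+\int_\Omega\big(|\nabla\varphi_1|^2-15U^4\varphi_1^2\big)+o(1).
\]
Now use Assumption \ref{ass}(c), \eqref{gap} and $\|\nabla\varphi_0\|_2^2+\|\nabla\varphi_1\|_2^2\to1$.
\end{proof}

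\subsection{The decomposition and the bounds on $s$}

Choose $(\alpha,\lambda,x)$ to minimize $\|\nabla(u-\alpha PU_{x,\lambda})\|_2$ over the compact set where $\alpha,\lambda/\mu\in[\frac12,2]$ and $\mu|x-\xi|\le1$. By Proposition \ref{prop:first} and \eqref{PZ}, the minimum tends to zero and $U_{\xi,\mu}-\alpha U_{x,\lambda}\to0$ in $\dot H^1(\R^3)$. After rescaling, this forces $(\alpha,\lambda/\mu,\mu(x-\xi))\to(1,1,0)$. The minimum is thus attained in the interior, which means that $\tilde u:=u/\alpha$ satisfies $\tilde u-PU\in T^\perp$. Note also that $\tilde u\lesssim U$ and $A\to1$. Set
\[
k:=\lambda^{-1/2}\big(H_a(x,\cdot)-H_0(x,\cdot)\big),\qquad\psi:=PU-k,\qquad q:=\tilde u-\psi,
\]
and split $q=s+r$ with $s:=\Pi q=\Pi k$ and $r:=\Pi^\perp q$. Then \eqref{dec} holds. By Lemma \ref{lem:G}, $\|k\|_\infty+\|\nabla k\|_2\lesssim\lambda^{-1/2}$, so $\|\nabla q\|_2\to0$.

Since $\int\nabla k\cdot\nabla PZ_j=c_j\int U^4Z_jk=\cO(\lambda^{-1})$, we have $s=\sum_j\sigma_jPZ_j$ with $\sigma_j=\cO(\lambda^{-1})$. Moreover, $\int U^4Z_jr=0$ by orthogonality. Hence \eqref{norms} and \eqref{PZ} give
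\begin{equation}\label{s}
\|\nabla s\|_2\lesssim\lambda^{-1},\qquad\|s\|_{6/5}\lesssim\lambda^{-3/2},\qquad
\Big|\int_\Omega U^4sr\Big|\lesssim\lambda^{-2}\|r\|_6 .
\end{equation}

\subsection{The bound on $\|\nabla r\|_2$}

The function $U-PU-\lambda^{-1/2}H_0(x,\cdot)$ is harmonic and is $\cO(\lambda^{-5/2})$ on $\partial\Omega$. Therefore $\psi=U-\lambda^{-1/2}H_a(x,\cdot)+\cO(\lambda^{-5/2})$. Since $H_a(x,\cdot)$ is bounded in $\Omega$ and Lipschitz near $x$, and since $|\zeta|^{-1}-U_{0,1}\in L^{6/5}(\R^3)$, this implies
\begin{equation}\label{psi}
|\psi-U|\lesssim\lambda^{-1/2}\big(|\phi_a(x)|+|y-x|+\lambda^{-2}\big)\lesssim U,\qquad
\|\lambda^{-1/2}G_a(x,\cdot)-\psi\|_{6/5}\lesssim\lambda^{-2}.
\end{equation}
From $-\Delta\psi=3U^5-\lambda^{-1/2}aG_a(x,\cdot)$ we get
\[
(-\Delta+a)q=3\alpha^{4-\delta}\tilde u^{5-\delta}-3U^5+a\big(\lambda^{-1/2}G_a(x,\cdot)-\psi\big)-\tau V\tilde u .
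\]
For bounded $t\ge0$ we have $|t^{5-\delta}-t^5|\lesssim\delta t^4$. We use this with $t=\lambda^{-1/2}\tilde u$, and then expand $\tilde u^5$ around $U$, where $\tilde u-U=q+(\psi-U)$:
\begin{align*}
\alpha^{4-\delta}\tilde u^{5-\delta}&=A\tilde u^5+\cO(\delta\lambda^{1/2}U^4)\\
&=A(U^5+5U^4q)+\cO\big(\delta\lambda^{1/2}U^4+U^4|\psi-U|+U^3q^2\big).
\end{align*}
With \eqref{norms} and \eqref{psi} we arrive at
\begin{equation}\label{q}
(-\Delta+a-15AU^4)q=3(A-1)U^5+E,\qquad\|E\|_{6/5}\lesssim\kappa+\|\nabla q\|_2^2 .
\end{equation}
Testing with $r$ and using orthogonality gives
\[
\int_\Omega\big(|\nabla r|^2+ar^2-15AU^4r^2\big)=\int_\Omega\big(E-as+15AU^4s\big)r .
\]
By Lemma \ref{lem:coer}, $A\to1$ and \eqref{s}, it follows that $\|\nabla r\|_2\lesssim\kappa+\|\nabla r\|_2^2$. Since $\|\nabla r\|_2\to0$, we conclude that $\|\nabla r\|_2\lesssim\kappa$. Consequently $\|\nabla q\|_2\lesssim\lambda^{-1}+\kappa$ and $\|E\|_{6/5}\lesssim\kappa$.

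\subsection{Expanding $\alpha$}

Test \eqref{q} with $PU$. By \eqref{norms} and \eqref{PZ}, the integrals of $aq\,PU$, $U^4q\,(PU-U)$ and $E\,PU$ are $\cO(\kappa)$. What remains is
\[
(3-15A)\int_\Omega U^5q=(A-1)\Big(\frac{3\pi^2}4+o(1)\Big)+\cO(\kappa).
\]
Since $q-k\in T^\perp$,
\[
\int_\Omega U^5q=\int_\Omega U^5k=\frac{4\pi}3\big(\phi_a(x)-\phi_0(x_0)+o(1)\big)\lambda^{-1}.
\]
As $|\phi_a(x)|\lambda^{-1}\le\kappa$, the formula for $A$ follows. Proposition \ref{prop:refine} is proved. \qed

\section{Proof of Theorems \ref{thm:subexp}, \ref{thm:BP} and \ref{thm:add}}\label{sec:proofs}

We take $x,\lambda,\alpha,r$ from Proposition \ref{prop:refine}. Since $\mu|x-\xi|\to0$ and $v\to U_{0,1}$ locally uniformly, the ratio of any two of
\begin{equation}\label{equiv}
\mu,\qquad\lambda,\qquad\|u\|_\infty^2,\qquad u(x)^2
\end{equation}
tends to $1$. The convergence of $w=Mu$ in Proposition \ref{prop:main} therefore gives part (b) of Theorem \ref{thm:BP} for both problems. By \eqref{grad}, $\nabla\phi_a(x_0)=0$. If also $\phi_a(x_0)=0$, then Assumption \ref{ass}(d) and \eqref{grad} give
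\begin{equation}\label{nondeg}
|\xi-x_0|\lesssim|\nabla\phi_a(\xi)|\lesssim\mu^{-1}+\tau,\qquad
|\phi_a(\xi)|\lesssim|\xi-x_0|^2\lesssim(\mu^{-1}+\tau)^2 .
\end{equation}

\subsection{Proof of Theorems \ref{thm:subexp} and \ref{thm:BP}}

Here $\delta=\eps$ and $\tau=0$, so \eqref{value} reads
\[
\frac\pi{32}\,\eps\mu\,(1+o(1))=\phi_a(\xi)-\pi a(x_0)\mu^{-1}+o(\mu^{-1}).
\]
Hence $\eps\mu\to\frac{32}\pi\phi_a(x_0)$. If $\phi_a(x_0)=0$, then $\phi_a(\xi)=o(\mu^{-1})$ by \eqref{nondeg}, and multiplying by $\mu$ gives $\eps\mu^2\to-32\,a(x_0)$. In view of \eqref{equiv}, this proves Theorem \ref{thm:BP} and the limits in Theorem \ref{thm:subexp}.

In particular $\eps\lesssim\lambda^{-1}$, so $\kappa\lesssim\lambda^{-1}$. If $\phi_a(x_0)=0$, then $\eps\lesssim\lambda^{-2}$ and $\phi_a(x)=o(\lambda^{-1})$, so $\kappa\lesssim\lambda^{-3/2}$. The assertions about $r$ and $\alpha$ now follow from Proposition \ref{prop:refine} and
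\[
\alpha^{4-\eps}=A\lambda^{\eps/2}=A+\tfrac\eps2\log\lambda+o(\lambda^{-1}).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:add}}

Here $\delta=0$ and $\tau=\eps$. By \eqref{value}, $\phi_a(x_0)=0$. So \eqref{nondeg} applies, and \eqref{value} becomes
\[
\big(4\pi^2a(x_0)+o(1)\big)\mu^{-1}=\big(Q_V(x_0)+o(1)\big)\eps .
\]
Since $a(x_0)<0$, this shows that $Q_V(x_0)\le0$ and $(\eps\mu)^{-1}\to|Q_V(x_0)|/(4\pi^2|a(x_0)|)$. With \eqref{equiv} we obtain the three limits. In particular $\mu^{-1}\lesssim\eps$, so \eqref{nondeg} gives $|x-x_0|\lesssim\eps$ and then $|\phi_a(x)|\lesssim\eps^2$. Thus $\kappa\lesssim\eps^{3/2}$. Proposition \ref{prop:refine} now yields the bound on $r$ and $\alpha=1+\frac{16}{3\pi}\phi_0(x_0)\lambda^{-1}+o(\eps)$, which is the stated expansion. \qed

\begin{remark}
For constant $a$, Theorems \ref{thm:subexp} and \ref{thm:BP} hold without Assumption \ref{ass}(d). Indeed, it was used only to get $\phi_a(\xi)=o(\mu^{-1})$ when $\phi_a(x_0)=0$. For constant $a$, the function $\cosh(\sqrt a\,|y-z|)/|y-z|-G_a(y,z)$ is annihilated by $\Delta_y+\Delta_z-2a$ in $\Omega\times\Omega$, so it is real-analytic. It equals $\phi_a$ on the diagonal. By \L ojasiewicz's inequality \cite{Lo}, $|\phi_a|^\theta\lesssim|\nabla\phi_a|$ near $x_0$ for some $\theta\in(0,1)$, and \eqref{grad} gives the claim. The idea of replacing nondegeneracy by analyticity is due to K\"onig and Laurain \cite{KL}, who used it for \eqref{add}.
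\end{remark}

\appendix

\section{Properties of the functions $G_a$ and $H_a$}

\begin{lemma}\label{lem:G}
The function $H_a(\cdot,z)-H_0(\cdot,z)$ is bounded in $H^1_0(\Omega)\cap L^\infty(\Omega)$, uniformly in $z\in\Omega$. For $y\neq z$ in $\Omega$,
\[
|G_a(y,z)|\lesssim|y-z|^{-1},\qquad|\nabla_yG_a(y,z)|+|\nabla_zG_a(y,z)|\lesssim|y-z|^{-2}.
\]
\end{lemma}

\begin{proof}
For $a=0$ the two bounds are classical \cite[Theorem 2.3]{Wi}. The difference $g=H_a(\cdot,z)-H_0(\cdot,z)=G_0(\cdot,z)-G_a(\cdot,z)$ solves $(-\Delta+a)g=aG_0(\cdot,z)$ with zero boundary values, and the right side is bounded in $L^2$. By coercivity and elliptic regularity, $g$ is bounded in $H^2\subset L^\infty$. This gives the bound on $G_a$. Since $-\Delta g=aG_a(\cdot,z)$, Green's formula gives $|\nabla g(y)|\lesssim\int_\Omega|y-y'|^{-2}|y'-z|^{-1}dy'\lesssim|y-z|^{-2}$. The bound on $\nabla_zG_a$ follows by symmetry.
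\end{proof}

The function $\Psi$ in the next proof is taken from \cite[Appendix B]{FKK}. We apply elliptic regularity to it in both variables at once.

\begin{lemma}\label{lem:H}
We have $\phi_a\in C^2(\Omega)$. Let $B$ be a ball with $\overline B\subset\Omega$. For $\xi,y,z\in B$ with $y\ne z$, and with $\ell=|y-\xi|+|z-\xi|$,
\[
H_a(y,z)=\phi_a(\xi)+\tfrac12\nabla\phi_a(\xi)\cdot(y+z-2\xi)-\tfrac12a(\xi)|y-z|+\mathcal R_\xi(y,z),
\]
where $|\mathcal R_\xi|\lesssim\ell^2$ and $|\nabla_{y,z}\mathcal R_\xi|\lesssim\ell$. The same holds for $a=0$.
\end{lemma}

\begin{proof}
Let $\Psi(y,z):=H_a(y,z)+\frac14(a(y)+a(z))|y-z|$. By Lemma \ref{lem:G} and the maximum principle for $H_0$, the function $H_a$ is locally bounded in $\Omega\times\Omega$. We have $\Delta_yH_a=a(y)(H_a-|y-z|^{-1})$ and $\Delta_y|y-z|=2|y-z|^{-1}$, and likewise in $z$. The singular terms cancel in the sum, and in the sense of distributions in $\Omega\times\Omega$,
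\begin{align*}
(\Delta_y+\Delta_z)\Psi&=(a(y)+a(z))H_a+\tfrac14\big(\Delta a(y)+\Delta a(z)\big)|y-z|\\
&\quad+\tfrac12\big(\nabla a(y)-\nabla a(z)\big)\cdot\frac{y-z}{|y-z|}.
\end{align*}
The right side is locally bounded, so $\Psi\in C^1$ and $H_a$ is locally Lipschitz. The last term is also locally Lipschitz, since it is continuous and its gradient off the diagonal is locally bounded. Hence the right side is in $C^{0,\sigma}_{\rm loc}$, and $\Psi\in C^2(\Omega\times\Omega)$ by Schauder theory. Now $\phi_a(y)=\Psi(y,y)$, and by symmetry $\nabla_y\Psi=\nabla_z\Psi=\frac12\nabla\phi_a(\xi)$ at $(\xi,\xi)$. The expansion follows from Taylor's formula for $\Psi$ and the Lipschitz continuity of $a$.
\end{proof}

\end{document}
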